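\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{\bfseries Sharp Thresholds for Separation and Efficiency\\ in PBS and ePBS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Ethereum's block auctions, an early bid may settle the sale or may be shown to rivals who then bid again. Liu, Zhang, Cong, Li, and Wang model this as a two-stage first-price auction with $n$ builders. For proposer-builder separation (PBS), they construct a separating equilibrium when the auction ends early with probability $q\ge1/2$, and they exclude pure symmetric monotone ones when $q<1/n$. We close this gap. With fast builders, the threshold is exactly $1/2$ for every $n$ and every smooth value distribution. Below it, no Bayes--Nash equilibrium is separating or efficient, even if it is mixed, asymmetric, or nonmonotone, and misallocation is bounded away from zero. At $q=1/2$, under uniform tie-breaking, separation is possible if and only if $n\ge3$. When fast and slow builders coexist, no equilibrium is efficient for any $q\in(0,1)$.

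For enshrined PBS (ePBS), we extend their uni-pooling theorem from two builders with forced public disclosure to any number of builders, at least two of them fast, with selective disclosure. For both mechanisms and every latency profile, we determine exactly when an efficient equilibrium exists.
\end{abstract}

\noindent\textbf{Keywords:} blockchain; auctions; signaling; ratchet effect; latency

\smallskip
\noindent\textbf{JEL Classification:} D44; D47; D82

\section{Introduction}

Ethereum sells the right to assemble each block to professional builders. Under PBS, relays publish bids as they arrive, and the auction closes at a time that builders cannot predict. Under ePBS, bids go straight to the proposer, who decides when to close and which signed bids to pass on. In either design, a builder that bids early may see its bid used against it.

Liu, Zhang, Cong, Li, and Wang \cite{liu} describe both designs by one two-stage auction. PBS ends after the first stage with an exogenous probability $q$. In ePBS the proposer chooses whether to continue, and delay multiplies all payoffs by $k$. Fast builders can react to disclosed bids, while slow builders cannot. \emph{For which parameters can early bids reveal values, and for which can the market allocate efficiently?}

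\head{Separation in PBS.}
Theorem~1 of \cite{liu} constructs a separating equilibrium for $q\ge1/2$. Their Proposition~4 excludes pure symmetric increasing ones for $q<1/n$, and for $q\le1/3$ when values are uniform. For $n\ge3$ this leaves an interval open, and the interval grows with $n$. We show that the threshold is $1/2$ for all $n$ and all smooth distributions (Theorem~\ref{thm:pbs}). The impossibility covers every Bayes--Nash equilibrium, and it comes with a lower bound on misallocation (Proposition~\ref{prop:loss}). We also settle the boundary $q=1/2$, where the answer depends on how ties are broken.

\head{Uni-Pooling in ePBS.}
Theorem~2 of \cite{liu} constructs equilibria in which low types pool at zero and high types separate. It assumes two builders, both fast, and a proposer who must broadcast both bids if she continues. More builders, unequal latency, and selective disclosure are left there as future work. Theorem~\ref{thm:epbs} allows all three.

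\head{Latency and Efficiency.}
Table~\ref{tab:map} gives the resulting classification. Mixing fast and slow builders always makes PBS inefficient. It need not make ePBS inefficient, so neither mechanism dominates the other on this criterion.

\begin{table}[ht]
\centering\small
\caption{When an efficient equilibrium exists, with $n_f$ fast builders and uniform tie-breaking. The constant $k^\star$ is defined in Proposition~\ref{prop:eff}. The first row is Proposition~1 of \cite{liu}.}
\label{tab:map}
\begin{tabular}{lll}
\toprule
Latency profile & PBS, $0<q<1$ & ePBS, $0<k<1$\\
\midrule
$n_f=0$ & always & always\\
$n_f=1$ & never & always\\
$2\le n_f<n$ & never & iff $k\le k^\star$\\
$n_f=n$ & iff $q>\frac12$, or $q=\frac12$ and $n\ge3$ & iff $k\le k^\star$\\
\bottomrule
\end{tabular}
\end{table}

\head{Literature Review.}
The paper relates to three bodies of work. The first studies block auctions. The model, the PBS price rule that we perturb, the form of the uni-pooling rule, and the threshold $k^\star$ all come from \cite{liu}. Mazorra, Pan, and Schlegel \cite{mazorra} show in a last-look model that a first-price channel resists leakage with one fast bidder but not with two. Proposition~\ref{prop:eff} finds the same dividing line here. H\"afner and Stewart \cite{hafner} study random closing times as a remedy for front-running.

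The second concerns bids and reports that are used against their senders. Laffont and Tirole \cite{lt} show how the ratchet effect obstructs separation in contracting. Cai, Wurman, and Chao \cite{cai} prove that sequential auctions with revealed bids lack pure symmetric equilibria. Ashkenazi-Golan, Tsodikovich, and Viossat \cite{atv} study disclosure before a best-and-final-offer round. In the present model separation can survive, and the question is how much settlement risk it needs.

The third supplies our tools. Summing incentive constraints along a deviation that preserves the type distribution follows Rochet \cite{rochet} and Rahman \cite{rahman}. Supporting a price by a loser's randomization is due to Blume \cite{blume}. One of our off-path auctions adapts Vickrey's example with a bidder of known value \cite{vickrey}, using losing overbids as in Kaplan and Zamir \cite{kz}.

\head{Roadmap.}
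Section~\ref{sec:model} states the game. Section~\ref{sec:eq} presents the results for PBS and then for ePBS, and Section~\ref{sec:end} concludes. Complete proofs are in the appendices.

\section{Block-Building Game}\label{sec:model}

We use the game of \cite{liu}, writing $q$ and $k$ for their $q_1$ and $k_2$ and scaling the highest value to one. There are $n\ge2$ risk-neutral builders, of whom $n_f$ are publicly known to be fast.

\begin{assumption}[IID values]
Values are independent with a common atomless distribution $F$ on $[\underline v,1]$, where $0\le\underline v<1$. The density $f$ is continuous and positive on the interior. In ePBS, $\underline v=0$.
\end{assumption}

This assumption is maintained throughout. Put
\[
m=n-1,\qquad R(v)=F(v)^m,\qquad A(v)=\int_{\underline v}^vR(t)\,dt,\qquad \beta(v)=v-\frac{A(v)}{R(v)},
\]
with $\beta(\underline v)=\underline v$. In the one-shot first-price auction (FPA), type $v$ bids $\beta(v)$ and earns $A(v)$.

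\head{Timeline.}
\begin{enumerate}[\bfseries (i)]
\item Builder $i$ learns its value $v_i$ and submits $b_{i,1}\ge0$. Let $H$ be the profile of these bids.
\item The game stops or continues. If it stops, the highest bidder wins and pays its bid.
\item If it continues, each builder submits $b_{i,2}\ge b_{i,1}$, and the highest bidder wins and pays its bid. A fast builder first observes the bids disclosed to it. A slow builder observes nothing, not even that the game has continued.
\end{enumerate}
A builder \emph{stays} if $b_{i,2}=b_{i,1}$. Ties are broken uniformly at random unless we say otherwise. Under the alternative \emph{incumbent rule}, a stage-2 tie goes to the builder with the higher stage-1 bid.

\begin{definition}[PBS and ePBS games]
In PBS, the game stops with probability $q$, independently of everything else. Otherwise $H$ is made public. In ePBS, a revenue-maximizing proposer sees $H$ and decides whether to stop. If she continues, she discloses any subset of the bids publicly and any further subset privately to each builder, and all payoffs are multiplied by $k\in[0,1]$.
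\end{definition}

\begin{definition}[Equilibrium]
In a Bayes--Nash equilibrium (BNE), every type of every player uses an optimal plan for the whole game. Plans may be mixed and may differ across builders. A perfect Bayesian equilibrium (PBE) is a BNE with beliefs under which play is optimal after every $H$. When $H$ is public, the proposer and the fast builders share a product belief about values, given by Bayes' rule for each builder whose bid is on path. Other off-path beliefs need only agree with the bids observed.
\end{definition}

A builder that has itself deviated may want to outbid a rival by an arbitrarily small amount, and then it has no best reply. In a PBE we therefore require stage-2 best replies from the types that the beliefs allow, and we value each stage-1 deviation at its supremum over stage-2 bids. The PBS impossibility results concern BNE and do not rely on this convention.

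\begin{definition}[Separation and efficiency]
An equilibrium is \emph{separating} if each builder's value is almost surely a function of its stage-1 bid. It is \emph{efficient} if the builder with the highest value wins almost surely and, in ePBS with $k<1$, wins at stage~1.
\end{definition}

Separation in this sense is weaker than in \cite{liu}, where all builders use one strictly increasing rule.

\section{Equilibrium Analysis}\label{sec:eq}

\subsection{Separating PBE in PBS}

\begin{theorem}[Sharp threshold for PBS]\label{thm:pbs}
Let all builders be fast and $0<q<1$. The following are equivalent.
\begin{enumerate}[(a)]
\item There is a symmetric PBE with a pure, strictly increasing stage-1 rule.
\item There is a separating BNE.
\item There is an efficient BNE.
\item Either $q>1/2$, or $q=1/2$ and $n\ge3$.
\end{enumerate}
Under the incumbent rule, the same holds with \textup{(d)} replaced by $q\ge1/2$.
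\end{theorem}

\begin{proof}[Proof Sketch]
Take a short interval of value ranks. Let each type in it imitate the type that is twice as far from the nearer endpoint. This map preserves the distribution of ranks. Plain imitation therefore leaves average payments unchanged, and it loses only by matching values less well to winning probabilities.

The imitator can also reoptimize at stage~2. One who overstated its value can decline a high price, and one who understated it can outbid a low price. A higher price raises the worth of the first option and lowers that of the second, so their sum has a lower bound that does not involve the price. In an efficient equilibrium, this bound is $2(1-q)$ times the loss from imitation, to leading order. Hence $q\ge1/2$. For nonmonotone separating equilibria, we integrate the same local inequality over all ranks.

For existence, we lower the stage-2 prices of \cite{liu} slightly, which leaves room for the losers to randomize. Condition (d) supplies the slack needed to do so. Appendix~\ref{app:pbs} gives the details.
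\end{proof}

The open interval in \cite{liu} thus lies entirely on the side of nonexistence. Adding builders does not help, because the binding deviations involve only the two highest values.

The theorem also qualifies Theorem~1 of \cite{liu} at one point. That construction selects a stage-2 price without specifying the losing bids that sustain it. It is valid as it stands under the incumbent rule. Under uniform tie-breaking the losers must randomize, and when $n=2$ and $q=1/2$ no separating equilibrium can accommodate this.

Below the threshold, efficiency cannot even be approached.

\begin{proposition}[Uniform misallocation bound]\label{prop:loss}
Let all builders be fast, $0<q<1/2$, and $f\le\bar f$. In every BNE of PBS, the winner fails to have the highest value with probability at least
\[
\frac{q\,(1-2q)^4}{10^4\,n\bar f}.
\]
If bids are confined to a grid $\{0,\delta,\dots,N\delta\}$ with $N\delta\ge1$, the bound holds after subtracting $\delta$.
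\end{proposition}

We have not optimized the constant. On a grid each builder has finitely many plans, and such games with independent types have a BNE \cite{mw}. The proposition shows that refining the grid does not remove the inefficiency of these equilibria.

\begin{proposition}[Mixed latency in PBS]\label{prop:mixed}
If $0<n_f<n$ and $0<q<1$, then PBS has no efficient BNE, under either tie-breaking rule.
\end{proposition}

To hold off a fast rival whose value is just below its own, a slow builder must bid its full value at stage~2. All of its rent must then come from stage~1, and this makes overstating its value profitable. Appendix~\ref{app:mixed} gives the proof.

\subsection{Uni-Pooling PBE in General ePBS}

For a cutoff $c\in[0,1]$, define
\[
s_c(v)=\begin{cases}0,&v\le c,\\[1mm] v-\dfrac{A(v)-(1-k)A(c)}{R(v)},&v>c,\end{cases}
\qquad\qquad d(c)=c-\frac{kA(c)}{R(c)},\quad d(0)=0.
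\]

\begin{definition}[Admissible cutoff]
A cutoff $c\in[0,1]$ is \emph{admissible} if $d(c)\le k$ and $s_c(v)\ge kv$ for all $v\in(c,1]$.
\end{definition}

For $n=2$ and $c<1$, these are the rule and the cutoff region of \cite{liu}. The choice $c=1$ is full pooling.

\begin{theorem}[Uni-pooling PBE in general ePBS]\label{thm:epbs}
Let $n\ge n_f\ge2$ and $k\in[0,1]$.
\begin{enumerate}[(i)]
\item An admissible cutoff exists. The cutoff $c=1$ is admissible if and only if $k\ge1/(1+A(1))$.
\item For every admissible $c$, ePBS has a PBE in which all builders bid according to $s_c$. On path, the proposer continues exactly when all bids are zero, and each builder then bids $\beta(v_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
A fast builder from whom a bid is withheld may believe that this bid is unbeatable. Withholding then cannot raise revenue, so it is enough to consider full disclosure. The condition $s_c(v)\ge kv$ makes the proposer stop after a positive on-path bid. A bid below $k$ that is off path and meets only zero bids is attributed to the highest type. The proposer then continues, and a fast rival drives the price close to one. The condition $d(c)\le k$ ensures that larger off-path bids do not pay. Appendix~\ref{app:epbs} specifies play after every history.
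\end{proof}

Full pooling needs a new argument even for two builders. In the completion given in \cite{liu}, zero bidders stay at zero after a small off-path bid, so that bid would win. We replace it with an explicit asymmetric auction.

\begin{proposition}[Efficient PBE in ePBS]\label{prop:eff}
Let $0<k<1$ and $k^\star=\inf_{v>0}\beta(v)/v$. Then ePBS has an efficient PBE if and only if $n_f\le1$ or $k\le k^\star$.
\end{proposition}

Proposition~3 of \cite{liu} identifies $k^\star$ as the limit of immediate stopping along the FPA path when all builders are fast. The statement above covers all equilibria and latency profiles. With uniform values, $k^\star=(n-1)/n$, and full pooling is admissible for $k\ge n/(n+1)$. More builders thus enlarge the efficient range in ePBS, while the PBS threshold stays at $1/2$.

\section{Conclusion and Future Work}\label{sec:end}

With fast builders, PBS can reveal values and allocate efficiently only if an early bid is at least as likely to settle the auction as to be exposed. This holds whatever the number of builders, the distribution, or the form of the equilibrium. In ePBS, the uni-pooling equilibria survive more builders, slow builders, and selective disclosure.

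Three questions remain. We do not construct the nonseparating equilibria of PBS with continuous bids and $q<1/2$, nor find their least possible loss. With mixed latency we exclude efficient equilibria of PBS, but we do not classify separating ones that are inefficient. Finally, like those of \cite{liu}, our constructions use losing bids above value and freely chosen off-path beliefs, and refinements may remove some of them. The impossibility results hold under any refinement.

\appendix
\section*{Appendix}

\section{Stage-2 Auctions}

Values and private randomizations are independent, and each stage-1 bid depends only on its sender's own. Stage-2 bids are therefore independent given a public history $H$. We use two standard facts about such auctions. Both hold under either tie-breaking rule.

\begin{lemma}[Bertrand competition]\label{lem:bertrand}
Suppose that bids are independent and that builders $i$ and $j$ have commonly known values $v_i\ge v_j$ and play best replies.
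\begin{enumerate}[(i)]
\item The winning bid is almost surely at least $v_j$.
\item Suppose also that $v_i>v_j$, that all other values are known and at most $v_j$, and that no builder has a negative expected payoff. Then $i$ wins almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p$ be the essential infimum of the winning bid, and suppose $p<v_j$. Both builders earn a positive payoff by bidding a little above $p$. Hence the bids they use win with probability at least some $\lambda>0$, and neither bids below $p$. Each uses bids arbitrarily close to $p$, so each sees all its rivals bid at most $p$ with probability at least $\lambda$. With positive probability, then, both bid exactly $p$ and nobody bids more. One of them sometimes loses this tie and gains by bidding slightly more, a contradiction.

(ii) By (i) and the payoff condition, a rival of $i$ can win only at the price $v_j$. Suppose this has positive probability. Then $i$ earns a positive payoff by bidding just above $v_j$, so it never bids below $v_j$, where it would lose. It therefore bids exactly $v_j$ and loses a tie with positive probability. Bidding slightly more is a profitable deviation.
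\end{proof}

\begin{lemma}[Supported price]\label{lem:support}
Let $e>0$ and $b_{i,1}\le P$. Suppose that some rival of $i$ bids uniformly on $[P-e,P]$, and that every other rival does the same or bids at most $P-e$. Then $P$ is a best reply for every value $v\ge P+e$, and every value $v$ earns at most $\max\{v-P,e\}$.
\end{lemma}

\begin{proof}
Bids below $P-e$ lose. A bid $b\in[P-e,P]$ wins with probability at most $(b-P+e)/e$, with equality at $b=P$. The function $(v-b)(b-P+e)$ increases on this interval when $v\ge P+e$, which gives the first claim. The best payoff is nondecreasing in $v$ and equals $e$ at $v=P+e$, which gives the second.
\end{proof}

If $i$ bids $P$, the rivals' bids in Lemma~\ref{lem:support} lose almost surely. They are best replies for all values at most $P$.

\section{Proofs for PBS}\label{app:pbs}

\subsection{An inequality for all equilibria}

Fix a BNE with $0<q<1$, under either tie-breaking rule. Put $\rho=1-q$, $V=F^{-1}$, and $r_i=F(v_i)$. The ranks $r_i$ are independent and uniform. Let $\delta$ be the mesh of the bid grid, with $\delta=0$ for continuous bids.

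Let $X_i^t$ indicate that $i$ would win if the game ended at stage $t$. Let $X_i^*$ indicate that $i$ has the highest value. Let $\epsilon_t$ be the probability that the stage-$t$ winner does not have the highest value, and put $\epsilon=q\epsilon_1+\rho\epsilon_2$.

Write $U_i(v)$ and $Q_i(v)$ for the payoff and the winning probability of type $v$. Imitation gives $U_i(v)\ge U_i(w)+Q_i(w)(v-w)$. Hence $Q_i$ is nondecreasing, $U_i$ is convex, and $U_i'=Q_i$ almost everywhere. The function $\bar Q(r)=\sum_iQ_i(V(r))$ is nondecreasing and takes values in $[0,n]$.

Let $G_i(b)$ be the probability, given $H$, that a stage-2 bid $b$ by $i$ wins. Define the random quantities
\[
x_i=G_i(b_{i,2}),\qquad
\pi_i(v)=\max\Bigl\{0,\ \sup_{b\ge b_{i,1}}G_i(b)(v-b)\Bigr\},\qquad
D_i(v)=\pi_i(v)-x_i(v-b_{i,2})\ge0 .
\]
Thus $D_i(v)$ is what a builder of value $v$ gains by reoptimizing at stage~2 while imitating. Finally, put
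\[
\Theta=\sum_i\E\bigl[2(1-x_i)X_i^*+x_i(1-X_i^*)\bigr].
\]
Since $X_i^1$ depends only on $H$ and an independent tie-breaking lottery, both $\sum_i\E[(1-x_i)X_i^1]$ and $\sum_i\E[x_i(1-X_i^1)]$ equal the probability that the two stages have different winners. This is at most $\epsilon_1+\epsilon_2$. Replacing $X_i^1$ by $X_i^*$ adds at most $\epsilon_1$ to either sum. Therefore
\begin{equation}\label{eq:theta}
\Theta\le3(2\epsilon_1+\epsilon_2).
\end{equation}

\begin{lemma}[Imitation with reoptimization]\label{lem:imitate}
If $i$ is fast, then for all values $v,w$,
\[
\rho\,\E[D_i(v)\mid v_i=w]\le U_i(v)-U_i(w)-Q_i(w)(v-w).
\]
\end{lemma}

\begin{proof}
Let type $v$ draw a stage-1 bid as type $w$ would. If the draw is at most $v$, it submits the draw and bids almost optimally at stage~2. This can be done measurably, since the supremum in $\pi_i$ may be taken over a countable set of bids. If the draw exceeds $v$, it bids zero in both stages and earns at least zero, whereas $X_i^1(v-b_{i,1})\le0$ and $\pi_i(v)=0$. Hence
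\[
U_i(v)\ge\E[qX_i^1(v-b_{i,1})+\rho\pi_i(v)\mid v_i=w].
\]
Now subtract $U_i(w)+Q_i(w)(v-w)=\E[qX_i^1(v-b_{i,1})+\rho x_i(v-b_{i,2})\mid v_i=w]$.
\end{proof}

\begin{lemma}[The price cancels]\label{lem:pair}
Let $i\ne j$ be fast. Almost surely, for all $0\le u\le u'\le1$,
\[
D_i(u)+D_j(u')\ge u'-u-2(1-x_i)-x_j-\delta .
\]
\end{lemma}

\begin{proof}
Write $b=b_{i,2}$ and $x=x_i$. If $x=0$, the right side is negative, so assume $x>0$. Since $\pi_i\ge0$,
\[
D_i(u)\ge x(b-u).
\]
Suppose that a bid $b'>b$ is a best reply at $H$ for some value $v'\le1$ of builder $i$. Then $G_i(b')(v'-b')\ge x(v'-b)$ and $G_i(b')\ge x>0$. These force $v'\ge b'$, and then $v'-b'\ge x(v'-b)$. Thus $b'\le b+1-x$. Given $H$, builder $i$ therefore bids at most $b+1-x$ almost surely.

Because $x>0$, we have $b\ge b_{j,1}$. With conditional probability at least $x$, all builders other than $i$ and $j$ bid at most $b$. Any bid by $j$ above $b+1-x$ is thus feasible and wins with probability at least $x$. It follows that
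\begin{equation}\label{eq:outbid}
D_j(u')\ge x\bigl(u'-b-(1-x)-\delta\bigr)-x_j ,
\end{equation}
where we used $x_j(u'-b_{j,2})\le x_j$. Add the two bounds and use $x(u'-u)\ge u'-u-(1-x)$.
\end{proof}

For $0\le\ell<h\le1$, define
\[
\kappa(r)=2V(r)-V\Bigl(\frac{\ell+r}2\Bigr)-V\Bigl(\frac{r+h}2\Bigr),\qquad
L=4\int_0^{(h-\ell)/2}t\,[V(h-t)-V(\ell+t)]\,dt>0 .
\]
A change of variables gives, for $y\in[\ell,h]$,
\begin{equation}\label{eq:K}
K(y):=\int_y^h\kappa=2\int_y^{(y+h)/2}V-2\int_{(\ell+y)/2}^{(\ell+h)/2}V\ge0,\qquad K(\ell)=0 .
\end{equation}
The inequality holds because the two intervals have equal length and the first lies further to the right. In $\int_\ell^h(r-\ell)\kappa(r)\,dr$, the coefficient of $V(z)$ is $-2(z-\ell)$ on the lower half of $[\ell,h]$ and $2(h-z)$ on the upper half. Hence
\begin{equation}\label{eq:moment}
\int_\ell^hr\,\kappa(r)\,dr=\int_\ell^hK(y)\,dy=\frac L2 .
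\end{equation}

\begin{lemma}[Doubling inequality]\label{lem:double}
If all builders are fast, then
\[
\rho\,\bigl(nm\,\ell^{m-1}L-\Theta-\delta\bigr)\le\int_\ell^h\bar Q(r)\kappa(r)\,dr .
\]
\end{lemma}

\begin{proof}
Put $u_i=V((\ell+r_i)/2)$ and $u_i'=V((r_i+h)/2)$. Apply Lemma~\ref{lem:imitate} with $w=V(r_i)$, once for $v=u_i$ and once for $v=u_i'$. Add, and integrate over $r_i\in[\ell,h]$. The $U_i$ terms cancel, because
\[
\int_\ell^h\Bigl[U_i\Bigl(V\Bigl(\frac{\ell+r}2\Bigr)\Bigr)+U_i\Bigl(V\Bigl(\frac{r+h}2\Bigr)\Bigr)\Bigr]dr=2\int_\ell^hU_i(V(r))\,dr .
\]
Summing over $i$ gives
\[
\rho\sum_i\E\bigl[(D_i(u_i)+D_i(u_i'))\ind\{\ell<r_i<h\}\bigr]\le\int_\ell^h\bar Q\kappa .
\]
Let $\mathcal A_{ij}$ be the event that $\ell<r_j<r_i<h$ and all other ranks are below $\ell$. These $nm$ events are disjoint, and every $D_i$ is nonnegative. Hence
\begin{equation}\label{eq:pairs}
\rho\sum_{i\ne j}\E\bigl[(D_i(u_i)+D_j(u_j'))\ind_{\mathcal A_{ij}}\bigr]\le\int_\ell^h\bar Q\kappa .
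\end{equation}
On $\mathcal A_{ij}$ we have $u_i\le u_j'$, $X_i^*=1$, and $X_j^*=0$. Apply Lemma~\ref{lem:pair}. Its error terms sum to at most $\Theta+\delta$, and
\[
\E[(u_j'-u_i)\ind_{\mathcal A_{ij}}]
=\ell^{m-1}\int_\ell^h\Bigl[(h-r)V\Bigl(\frac{r+h}2\Bigr)-(r-\ell)V\Bigl(\frac{\ell+r}2\Bigr)\Bigr]dr=\ell^{m-1}L.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pbs}: necessity}

\begin{proof}
Clearly (a) implies (b). We show that each of (b) and (c) implies (d).

\step{Step 1: the error term vanishes.}
In an efficient BNE, $\Theta=0$ by \eqref{eq:theta}. In a separating BNE, $H$ almost surely reveals $n$ distinct values. No builder has a negative stage-2 payoff. Indeed, if $b_{i,1}\le v_i$ it can stay. If $b_{i,1}>v_i$, no outcome is profitable, so its payoff is almost surely zero, since otherwise it would prefer to bid zero. Lemma~\ref{lem:bertrand}(ii) now gives $x_i=X_i^*$ almost surely, and again $\Theta=0$.

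\step{Step 2: the threshold.}
Let $r\in(0,1)$ be a point where $\bar Q$ is differentiable. Take $[\ell,h]$ centered at $r$, with length $\Delta\to0$. Then $\kappa=O(\Delta)$ and $L\sim V'(r)\Delta^3/6$, with $V'(r)>0$. By \eqref{eq:K} and \eqref{eq:moment},
\[
\int_\ell^h\bar Q\kappa=\bar Q'(r)L/2+o(\Delta^3).
\]
Lemma~\ref{lem:double} gives $\bar Q'(r)\ge2\rho\,nm\,r^{m-1}$ for almost every $r$. Since $\bar Q$ is nondecreasing with values in $[0,n]$,
\[
n\ge\int_0^1\bar Q'(r)\,dr\ge2\rho n .
\]
Thus $q\ge1/2$, under either tie-breaking rule.

\step{Step 3: two builders at the boundary.}
Let $n=2$ and $q=1/2$, with uniform tie-breaking. Step~2 forces $\bar Q(r)=2r$ on $(0,1)$, so both sides of Lemma~\ref{lem:double} equal $L$. By \eqref{eq:pairs} and Lemma~\ref{lem:pair}, almost surely on $\{r_j<r_i\}$,
\[
D_i(u_i)+D_j(u_j')=u_j'-u_i\qquad\text{for all rational }\ell\in[0,r_j),\ h\in(r_i,1].
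\]
Here $x_i=1$ and $x_j=0$. Write $P=b_{i,2}$. Then $D_i(u_i)=\pi_i(u_i)+P-u_i$, and $D_j(u_j')\ge(u_j'-P)_+$ by \eqref{eq:outbid}. The equality therefore requires $\pi_i(u_i)=0$ and $P\le u_j'$.

Let $\ell\uparrow r_j$ and $h\downarrow r_i$. Both $u_i$ and $u_j'$ tend to $p=V((r_i+r_j)/2)$. Since $\pi_i$ is continuous, $\pi_i(p)=0$ and $P\le p$. But $\pi_i(p)\ge p-P$, so $P=p$.

The pair $(r_i,b_{i,1})$ is independent of $r_j$, so $b_{i,1}\ne p$ almost surely. Thus $b_{i,1}<P$. Now $\pi_i(P)=0$ says that no bid in $[b_{i,1},P)$ can win. Given $H$, builder $j$ must then bid at least $P$ almost surely. Hence $x_i\le1/2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pbs}: sufficiency}

\begin{proof}
Assume (d). We construct an efficient PBE of the form (a). Let $W=R^{-1}$, and index the value $W(\tau)$ by $\tau\in[0,1]$. Let $Y_1\ge Y_2$ be the two highest indices among a builder's rivals, with $Y_2=0$ if $n=2$. Then $Y_1$ is uniform. We start from the price and the bid rule of \cite{liu}:
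\[
P_0(\tau,y)=W(q\tau+\rho y)\quad(y\le\tau),\qquad
\sigma_0(\tau)=\frac1{q\tau}\int_0^{q\tau}W,\quad\sigma_0(0)=\underline v .
\]
The function $\sigma_0$ is continuous and strictly increasing.

\step{Step 1: slack in downward deviations.}
For $0\le z\le t\le1$, define the continuous function
\[
\Sigma(z,t)=\int_z^t(W(t)-W(y))\,dy-\rho\,\E\Bigl[\bigl(W(t)-P_0(Y_1,\max\{z,Y_2\})\bigr)_+\ind\{Y_1>z\}\Bigr].
\]
Replacing $\max\{z,Y_2\}$ by $z$ can only increase the expectation. The substitution $y=qY_1+\rho z$ then bounds the second term by $\rho/q$ times the first. Hence $\Sigma\ge0$.

For $z<t$ the inequality is strict. If $q>1/2$, this is because $\rho/q<1$. If $n\ge3$, the replacement is a strict increase on the event $z<Y_2<Y_1<t$, which has positive probability. Therefore
\[
\omega(a)=\min_{0\le z\le t\le1}\bigl\{\Sigma(z,t)+(a-t+z)_+\bigr\}
\]
is continuous, nondecreasing, and positive for $a>0$. It satisfies $\omega(t-z)\le\Sigma(z,t)$.

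\step{Step 2: perturbed prices.}
For $0\le y<\tau\le1$, define
\begin{gather*}
g(\tau,y)=\min\Bigl\{\omega\Bigl(\frac{\tau-y}4\Bigr),\ P_0(\tau,y)-W\Bigl(\frac{\tau+3y}4\Bigr)\Bigr\},\\
\bar g(\tau)=\frac\rho{q\tau}\int_0^\tau g(\tau,y)\,dy,\qquad
\zeta(\tau)=W(q\tau)-\sigma_0(\tau).
\end{gather*}
All three functions are continuous with values in $(0,1]$. Put
\[
\eta(\tau)=\frac13\min_{t\in[\tau,1]}\zeta(t)\bar g(t),\qquad
e(\tau,y)=\frac{\eta(\tau)g(\tau,y)}{\bar g(\tau)},\qquad
P=P_0-e,\qquad\sigma=\sigma_0+\eta,
\]
with $\eta(0)=0$. Then $0<e\le\min\{g,\zeta/3\}$ and $\eta\le\zeta/3$. The function $\eta$ is continuous and nondecreasing, so $\sigma$ is continuous and strictly increasing. Using $P_0(\tau,y)\ge W(q\tau)$, we obtain
\begin{equation}\label{eq:order}
\sigma(\tau)\le P-e,\qquad W(y)<W\Bigl(\frac{\tau+3y}4\Bigr)\le P,\qquad P+e\le W(\tau).
\end{equation}
Since $\rho\int_0^\tau e(\tau,y)\,dy=q\tau\eta(\tau)$, the perturbation leaves expected payments unchanged:
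\begin{equation}\label{eq:pay}
q\tau\sigma(\tau)+\rho\int_0^\tau P(\tau,y)\,dy=\int_0^\tau W .
\end{equation}

\step{Step 3: strategies and beliefs.}
Type $W(\tau)$ bids $\sigma(\tau)$ at stage~1. The bid $\sigma(z)$ is read as the report $z$, meaning the value $W(z)$. Bids below $\sigma(0)$ are read as the report $0$, and bids above $\sigma(1)$ as the report $1$.

Suppose that one builder, the leader, has the highest report $\tau$, and that the second-highest report is $y$. The leader bids $P=P(\tau,y)$ and every other builder bids uniformly on $[P-e,P]$. By \eqref{eq:order} and Lemma~\ref{lem:support}, these are best replies. If the leader's stage-1 bid $b$ is off path and lies in $(P-e,P)$, replace $e$ by $P-b$ in this description. If $b\ge P$, all builders stay. In each case a leader of true value $v$ earns at most
\begin{equation}\label{eq:leader}
\max\{v-P,e(\tau,y)\}=v-P+(P_0-v)_+ .
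\end{equation}

If the highest report $\tau$ is tied, each tied builder bids the larger of $W(\tau)$ and its stage-1 bid, and the others stay. Nobody can gain by changing its bid. Such ties have probability zero even after a unilateral deviation.

\step{Step 4: stage-1 incentives.}
Fix $v=W(t)$. By \eqref{eq:pay}, the prescribed plan earns $\int_0^t(v-W)$.

Consider a report $z\ge t$. When the deviator is not the leader, the price is at least $W(z)\ge v$. By \eqref{eq:pay} and \eqref{eq:leader}, its payoff is at most
\[
\int_0^z(v-W)+\int_{qz}^z(W-v)_+\le\int_0^z(v-W)_+=\int_0^t(v-W).
\]
The bound for $z=1$ also covers bids above $\sigma(1)$, which only cost more at stage~1.

Now consider a report $z<t$, including bids below $\sigma(0)$ when $z=0$. Put $y=\max\{z,Y_2\}$. The payoff is at most
\[
\int_0^z(v-W)+\rho\,\E\bigl[(v-P(Y_1,y))_+\ind\{Y_1>z\}\bigr].
\]
If $P(Y_1,y)<v$, then \eqref{eq:order} gives $(Y_1-y)/4<t-y\le t-z$. In that case $e(Y_1,y)\le\omega(t-z)\le\Sigma(z,t)$. So $(v-P)_+\le(v-P_0)_++\Sigma(z,t)$ in all cases. By the definition of $\Sigma$, the payoff is at most $\int_0^t(v-W)$.

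No deviation is profitable, and the highest value wins in both stages.

\step{Step 5: the incumbent rule.}
For any $q\ge1/2$, take $e=\eta=0$. After a history with a leader, all builders bid $P_0$ and the leader wins the tie. If its stage-1 bid exceeds $P_0$, all builders stay instead. The bound \eqref{eq:leader} still holds, and Step~4 then needs only $\Sigma\ge0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:loss}}

\begin{proof}
Put $\theta=1-2q$, $h=1$, and $\ell=1-\Delta$, where $\Delta=\theta/(4m)$. We have $|\kappa|\le1$, and
\[
\int_0^1|\bar Q(r)-nr^m|\,dr\le\sum_i\E\bigl[q|X_i^1-X_i^*|+\rho|X_i^2-X_i^*|\bigr]=2\epsilon .
\]
Integration by parts, \eqref{eq:K}, and \eqref{eq:moment} give
\[
\int_\ell^1\bar Q\kappa\le nm\int_\ell^1r^{m-1}K(r)\,dr+2\epsilon\le\frac{nmL}2+2\epsilon .
\]
By \eqref{eq:theta}, $\rho\Theta+2\epsilon\le6\epsilon/q$. Lemma~\ref{lem:double} therefore yields
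\[
nmL\bigl(\rho\ell^{m-1}-\tfrac12\bigr)\le6\epsilon/q+\delta .
\]
Now $\rho\ell^{m-1}-\frac12\ge\theta/2-m\Delta=\theta/4$. Also $L\ge\Delta^3/(6\bar f)$, because $V'\ge1/\bar f$. The left side is thus at least $\theta^4/(1536\,n\bar f)$, and $\epsilon\ge q\theta^4/(9216\,n\bar f)-\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mixed}}\label{app:mixed}

\begin{proof}
Suppose that a BNE is efficient. Let $i$ be slow and $j$ fast. By \eqref{eq:theta}, $x_j=0$ almost surely when $j$ does not have the highest value. On that event the stage-2 winning bid is almost surely at least $v_j$, since otherwise $j$ would have a feasible bid with a positive payoff.

In particular, $b_{i,2}\ge v_j$ almost surely when $i$ has the highest value. Since $i$ is slow, $(v_i,b_{i,2})$ is independent of the other values. On this event $v_j$ can be arbitrarily close to $v_i$, so $b_{i,2}\ge v_i$ almost surely. For almost every $w$, therefore,
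\[
U_i(w)\le q\,\E[X_i^1(w-b_{i,1})\mid v_i=w].
\]
A type $v<w$ can draw the stage-1 bid of $w$, submit it if it is at most $v$, bid zero otherwise, and then stay. This earns at least $q\,\E[X_i^1(v-b_{i,1})\mid v_i=w]$. Hence $U_i(w)-U_i(v)\le qR(w)(w-v)$. But efficiency gives $U_i'=R$ almost everywhere. Letting $v\uparrow w$ contradicts $q<1$.
\end{proof}

\section{Proofs for ePBS}\label{app:epbs}

\begin{lemma}[Full disclosure suffices]\label{lem:disclose}
Take a PBE of the game in which the proposer must make $H$ public whenever she continues. Its strategies extend to a PBE of ePBS with the same outcome.
\end{lemma}

\begin{proof}
Let the proposer keep her stopping rule and disclose everything publicly. Any other disclosure is then off path. A fast builder who sees all rival bids believes that everyone has seen them, and it bids as under public disclosure. A fast builder who misses some rival's bid believes that this bid exceeds both $1$ and its own, and it stays. Both responses are optimal under these beliefs.

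Under any disclosure, each builder either stays or bids as it would under full disclosure. No disclosure therefore yields more revenue than full disclosure. The builders' stage-1 incentives are unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:epbs}}

\begin{proof}
\step{Step 1: cutoffs.}
For $v>c$, integration by parts gives
\[
R(v)s_c(v)=R(c)d(c)+\int_c^vt\,dR(t).
\]
Since $0\le d(c)\le c$, the rule $s_c$ is continuous and strictly increasing on $(c,1]$, lies below $v$, and tends to $d(c)$ as $v\downarrow c$.

The cutoff $1$ is admissible exactly when $d(1)=1-kA(1)\le k$. If this fails, continuity of $d$ gives $c<1$ with $d(c)=k$. Then $s_c(v)\ge k\ge kv$ for $v>c$, so $c$ is admissible. This proves (i).

Fix an admissible $c$. The proposed path gives type $v$ the payoff
\[
U(v)=kA(v)\quad(v\le c),\qquad U(v)=A(v)-(1-k)A(c)\quad(v>c).
\]
This function is nonnegative and convex, its slope is at most one, and $U(1)>0$. Hence
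\begin{equation}\label{eq:lip}
U(v)\ge\bigl(v-1+U(1)\bigr)_+ .
\end{equation}
By Lemma~\ref{lem:disclose} we may assume public disclosure.

\step{Step 2: beliefs and slow builders.}
Call a bid \emph{on-branch} if it equals $s_c(u)$ for some $u>c$. It then reveals $u$. A zero bid induces the \emph{pool belief} $F(\cdot\mid v\le c)$, which is the point mass at $0$ if $c=0$. All other bids are off path.

A slow builder of value $v$ bids $\beta(v)$ at stage~2 after its prescribed zero bid, and it bids $v$ after its prescribed on-branch bid. After an off-path bid, a slow builder of value $0$ stays. A slow builder of value $1$ then acts as builder $i$ in Case~3 below.

\step{Step 3: play after every history.}
Let $M$ be the highest stage-1 bid.

\smallskip
\emph{Case 1: $M=0$.} All builders bid $\beta(v)$, which is the FPA equilibrium under the pool belief. Stopping yields nothing, so the proposer continues.

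\smallskip
\emph{Case 2: some bid is on-branch.} Off-path bidders are believed to have value $0$. Let $u>c$ be the highest revealed value.
\begin{itemize}
\item If $M\ge u$, or if a slow builder has value $u$, all fast builders stay.
\item Otherwise, if at least two fast builders have value $u$, they bid $u$ and the other fast builders stay.
\item Otherwise, a single fast builder has value $u$. Let $p<u$ be the largest of $M$, $c$, and the other revealed values. That builder bids $(p+u)/2$. A second fast builder bids uniformly on $[p,(p+u)/2]$, and the remaining fast builders stay.
\end{itemize}
In the first two subcases, no change of bid can be profitable. In the third, Lemma~\ref{lem:support} applies. The price is at most $\max\{u,M\}$, and $M\ge s_c(u)\ge ku$. So it is optimal for the proposer to stop, and she does.

\smallskip
\emph{Case 3: $M>0$ and no bid is on-branch.} Let $i$ be the first builder who bid $M$, and believe that its value is $1$. The other fast builders receive the pool belief, and their number is $\nu\ge1$. Other slow off-path bidders are believed to have value $0$. If $M\ge1$, then $i$ and all fast builders stay, and the proposer stops.

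Suppose $M<1$. Choose $p<1$, as a function of $M$, larger than $M$, $\beta(1)$, and $1-U(1)$. Take it larger than $M/k$ if $M<k$, and larger than $c$ if $c<1$. All slow rivals of $i$ then bid below $p$.

If $c<1$, put $r=(1+p)/2$. Builder $i$ bids $r$, and its fast rivals bid uniformly on $[2r-1,r]$. By Lemma~\ref{lem:support}, these are best replies.

If $c=1$, let $r<1$ be the largest maximizer of $F(t)^\nu(1-t)$ on $[(1+p)/2,1]$. For $t\in(r,1]$, define
\[
\gamma(t)=1-\frac{(1-r)F(r)^\nu}{F(t)^\nu},\qquad
\Psi(t)=\exp\Bigl(-\int_t^1\frac{\gamma'(z)}{z-\gamma(z)}\,dz\Bigr),
\]
and put $\gamma(r)=r$. The function $\gamma$ is strictly increasing, and $\gamma(t)<t$ for $t>r$ by the choice of $r$. Moreover,
\[
\frac{\Psi'}{\Psi}=\frac{\gamma'}{t-\gamma}\ge\frac{\gamma'}{1-\gamma}=\nu\,\frac fF .
\]
So $\Psi/F^{\nu-1}$ is nondecreasing and equals one at $t=1$. It is the distribution function of a random variable $T\in[r,1]$, whose only possible atom is at $r$. Builder $i$ bids $\gamma(T)$. A fast rival of value $v>r$ bids $\gamma(v)$, and one of value $v\le r$ bids uniformly on $[2r-1,r]$.

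Builder $i$ earns $(1-r)F(r)^\nu$ from every bid in $[r,\gamma(1)]$. Higher bids are worse, and lower bids are no better by Lemma~\ref{lem:support}. A fast rival of value $v$ that bids $\gamma(t)$ with $t>r$ earns $\Psi(t)(v-\gamma(t))$. The derivative in $t$ is $\Psi'(t)(v-t)$, so $t=v$ is optimal when $v>r$. Bids below $r$ lose, the bid $r$ earns at most the limit as $t\downarrow r$, and bids above $\gamma(1)$ are worse than $\gamma(1)$. Values $v\le r$ cannot profit, because $i$ bids at least $r$.

For either choice of $c$, the price lies in $[r,1]$, and every fast rival of $i$ bids at least $2r-1\ge p>1-U(1)$. The proposer continues if $M<k$, since $kr>M$. She stops if $M\ge k$.

\smallskip
The slow builders' stage-2 bids are also optimal. When its rivals are on path, a slow builder's stage-2 bid matters only if they all bid zero. After a zero bid it is then in Case~1. After an on-branch bid the game stops. After an off-path bid it is builder $i$ in Case~3, and its prescribed bid there depends only on its own stage-1 bid. Staying is always optimal for value $0$.

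\step{Step 4: stage-1 incentives.}
By following the plan of type $w$, type $v$ earns the value at $v$ of a tangent to $U$ at $w$. This is at most $U(v)$. It covers all on-branch bids. It also covers the zero bid, after which stage-2 bids above $\beta(c)$ are worse than $\beta(c)$.

After an off-path bid $b\ge k$, the proposer stops. If $c=1$, then $b\ge k\ge1-U(1)$, and \eqref{eq:lip} applies. If $c<1$, then $d(c)\le k\le s_c(1)$, so either $b>s_c(1)$ or $b=d(c)$. The first is worse than $s_c(1)$. The second earns the limit of the on-branch payoffs as $w\downarrow c$.

An off-path bid $b<k$ is below every on-branch bid. If some rival bids on-branch, the proposer stops and the deviator loses. Otherwise Case~3 applies, the proposer continues, and some rival bids above $1-U(1)$. The deviator earns at most $(v-1+U(1))_+$, which is at most $U(v)$ by \eqref{eq:lip}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:eff}}

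\begin{proof}
\step{Step 1: existence.}
If $n_f\ge2$ and $k\le k^\star$, the cutoff $0$ is admissible. Since $s_0=\beta$, Theorem~\ref{thm:epbs} gives an efficient PBE.

Let $n_f\le1$, and assume public disclosure by Lemma~\ref{lem:disclose}. All builders bid $\beta(v_i)$, and off-path bids are attributed to value $1$. A slow builder's stage-2 bid is uniform on $[b_{i,1},b_{i,1}/k]$. The proposer always stops, so these bids are optimal.

Let $M$ be the highest stage-1 bid. If some slow stage-1 bid is positive, the highest slow stage-2 bid is atomless and at most $M/k$. The fast builder, if there is one, then has a best reply that is at most $M/k$. If all slow bids are zero, it stays. This is optimal, because either its bid is positive or its value is $0$. Continuing therefore yields at most $M$, and stopping is optimal at every history. Stage~1 is the FPA, so this is an efficient PBE.

\step{Step 2: nonexistence.}
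Let $n_f\ge2$ and $k>k^\star$, and suppose that a PBE is efficient. Imitation gives $U_i'=R$, and $U_i(0)=0$, so $U_i=A$. For almost every $v$, almost every bid $b$ used by type $v$ wins at stage~1 with probability $R(v)$. Optimality gives $R(v)(v-b)=A(v)$, that is, $b=\beta(v)$. Bids therefore reveal values.

Since $k>k^\star$, there are $0<u<u'$ with $\beta(u')<ku$. With positive probability, two fast builders have values in $(u,u')$ and all other values are below $u$. Stopping then yields less than $\beta(u')$. By Lemma~\ref{lem:bertrand}(i), continuing with public disclosure yields at least $ku$. The proposer does not stop on this event, which contradicts efficiency.
\end{proof}

\end{document}
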